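\documentclass[10pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\MD}{\mathcal{MD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{The Metric Diameter of Polytopes and the Hirsch Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No polynomial bound is known on the number of edges needed to join two vertices of a $d$-dimensional polytope with $f$ facets. To understand the Hirsch bound $m=f-d$, Borgwardt, De Loera, Finhold and Miller studied a hierarchy of walks that may leave the graph of the polytope. Here we stay in the graph, and measure a walk by the total length of its edges instead of their number.

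We determine the worst case of this metric diameter, over all polytopes, up to a factor $O(\log^{3/2}m)$. First, any two vertices are joined by an edge walk whose Euclidean length is $O(\sqrt m\log^{3/2}m)$ times the Euclidean diameter of the polytope. Second, in an arbitrary norm the ratio is $O(m\log^{3/2}m)$, which is the Hirsch bound up to the logarithmic factor. For the cube the two ratios are $\sqrt m$ and, in the maximum norm, $m$.
\end{abstract}

\section{Introduction}

The \emph{graph diameter} of a polytope is the largest number of edges needed to join two of its vertices, and it limits what any pivot rule for the simplex method can achieve. For a $d$-dimensional polytope with $f$ facets we write $m=f-d$. Hirsch conjectured that the graph diameter is at most $m$, and Santos \cite{s-12} found a counterexample. The general upper bounds in the literature are quasi-polynomial \cite{kk-92,lgy-26}, and whether there is a polynomial bound is open. The Hirsch bound does hold for $0,1$-polytopes \cite{n-89} and for dual transportation polyhedra \cite{b-84}. It was proved for $3{\times}n$--transportation polytopes by Borgwardt, De Loera, Finhold and Miller \cite{bdfm-14}, and later for all network-flow polytopes \cite{bdf-18}.

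The paper \cite{bdfm-14} also pursues a broader question: which weaker notions of distance obey the Hirsch bound? Its hierarchy consists of circuit walks \cite{bfh-15}, which may cross the interior of the polytope. For transportation polytopes it shows that the bound holds when step lengths can be chosen freely. For general polyhedra and steps of maximal length, Natura \cite{n-26} recently proved a bound of $O(m^2\log m)$.

We relax the problem in the other possible way. We allow only true edge walks, but we charge each edge its length. Fix a norm $\|\cdot\|$. The \emph{length} of an edge walk $x^{(0)},\dots,x^{(k)}$ is $\sum_j\|x^{(j+1)}-x^{(j)}\|$, and $\dist(u,v)$ is the least length of an edge walk between the vertices $u$ and $v$. We compare two quantities:
\begin{itemize}
\item the \emph{metric diameter} $\MD(P)$, the maximum of $\dist(u,v)$ over all vertices $u,v$ of $P$;
\item the \emph{geometric diameter} $\diam(P)$, the maximum of $\|x-y\|$ over all $x,y\in P$.
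\end{itemize}
In every norm, $\MD(P)/\diam(P)$ is a lower bound for the graph diameter. So the Hirsch conjecture would have given $\MD(P)\leq m\diam(P)$. We know of no published bound on this ratio that is polynomial in $f$. Our main result is the following; $C$ denotes an absolute constant throughout.

\begin{theorem}\label{thm:euclid}
In a Euclidean norm, every $d$-dimensional polytope $P$ with $d+m$ facets, $m\geq1$, satisfies
$$\MD(P)\leq C\sqrt m\,\log^{3/2}(2m)\,\diam(P).$$
\end{theorem}

There is no assumption of non-degeneracy, integrality or good conditioning. For other norms we obtain the Hirsch bound up to the same logarithmic factor.

\begin{theorem}\label{thm:norm}
In every norm, every $d$-dimensional polytope $P$ with $d+m$ facets, $m\geq1$, satisfies
$$\MD(P)\leq Cm\log^{3/2}(2m)\,\diam(P).$$
\end{theorem}

Both theorems are best possible apart from the logarithms. The cube $[0,1]^m$ has $f-d=m$, and a walk between opposite vertices needs $m$ edges of length $1$. Its geometric diameter is $\sqrt m$ in the Euclidean norm and $1$ in the maximum norm.

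It follows that a graph diameter far above the Hirsch bound can only be caused by pivots that hardly move.

\begin{corollary}\label{cor:pivots}
Let $0<\delta\leq1$.
\begin{enumerate}
\item If, in some norm, all edges of $P$ have length at least $\delta\diam(P)$, then the graph diameter of $P$ is at most $C\delta^{-1}m\log^{3/2}(2m)$.
\item Let $\{y:Ay=b,\ y\geq0\}$ be a polytope given by $m$ equations, for instance a multiway transportation polytope with $m$ prescribed margins. Any two of its vertices are joined by an edge walk in which at most $C\delta^{-1}m\log^{3/2}(2m)$ pivots change some variable by more than $\delta$ times its range on the polytope.
\end{enumerate}
\end{corollary}

Earlier bounds like the first one assume that the vertices are integral and bounded \cite{ko-92}, or that all their positive entries are comparable \cite{km-13}. We stress that our theorems do not bound the number of short edges. They do not settle the polynomial Hirsch conjecture, and they give no new bound on the circuit diameter.

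Our walks are mostly composed of shadow paths \cite{gs-55} for a randomly perturbed objective. Such paths are analyzed in \cite{ks-06,dh-16,bbhk-25}. In particular, counting wall crossings in the normal fan is the approach of \cite{dh-16}, and the mean width appears in \cite{bbhk-25}. Smoothing the support function by a Gaussian is standard in online optimization \cite{alst-14} and is closely related to the use of the Steiner point in \cite{bklls-20}. Separating the variables that are near their target values from the others follows \cite{dknv-21,n-26}, and our count of changes along a segment is akin to the singular value counts in \cite{adlnv-22}. The new ingredient is a binary hierarchy of random translates of a segment. On each level of the hierarchy, both the effective dimensions and the variances form telescoping sums. The translates eventually lie in regions so small that even a quasi-polynomial number of edges has negligible length there.

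Section 2 sets up notation and recalls the quasi-polynomial bound that we use. In Section 3 we attach a random vertex to every interior point and estimate the distance between two such vertices. Section 4 studies how the local shape of the polytope changes along a segment that ends in a vertex. In Section 5 we build the hierarchy and prove Theorem \ref{thm:euclid}, from which Theorem \ref{thm:norm} and Corollary \ref{cor:pivots} follow.

\section{Preliminaries}

Until Section \ref{sec:norms} the norm is Euclidean. Fix two distinct vertices $u,v$. A vertex lies on at least $d$ facets, so the number $n$ of facets that do not contain both $u$ and $v$ is at most $2m$. We replace $P$ by its smallest face containing $u$ and $v$, and use the slacks of these $n$ facets as coordinates. Then
$$P=(v+W)\cap\R^n_{\geq0},\qquad u+v>0,$$
for a subspace $W\subseteq\R^n$. Inequalities between vectors are meant componentwise. The space $W$ keeps the inner product $\ip{\cdot}{\cdot}$ and the norm $\|\cdot\|$ of the original space; these are unrelated to the standard ones on $\R^n$. We may assume $\dim W\geq2$ and $\diam(P)=1$. We have to show that
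\begin{equation}\label{eq:goal}
\dist(u,v)=O(\sqrt n\log^{3/2}n).
\end{equation}

The relative interior of $P$ consists of its strictly positive points, which we call \emph{interior points}. The \emph{box} at an interior point $p$ is
$$B(p)=\{w\in W: |w_i|\leq p_i\text{ for all }i\}.$$
If $w\in B(p)$ then $p\pm w\in P$, and so $\|w\|\leq1$. For an integer $k\geq0$, let $\delta_k(p)$ be the least $\delta$ such that $B(p)$ lies within distance $\delta$ of a subspace of $W$ of dimension at most $k$. Thus $\delta_k(p)\leq\delta_0(p)=\max_{w\in B(p)}\|w\|\leq 1$.

All random points of $P$ in this paper take finitely many values. For $p\in P$ let
$$\var(p)=\max\{\E\|Y-p\|^2: Y\text{ is a random vertex with }\E Y=p\}\leq1.$$

\begin{lemma}\label{lem:var}
Let $p,q$ be interior points.
\begin{enumerate}
\item[(a)] If $Y$ is a random point of $P$ with mean $p$, then $\E\var(Y)+\E\|Y-p\|^2\leq\var(p)$.
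\item[(b)] $\delta_0(p)^2\leq\var(p)$.
\item[(c)] If $q\leq2p$, then $\var(q)\leq2\var(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $Y$, draw a random vertex with mean $Y$ that attains $\var(Y)$. Overall this vertex has mean $p$, and its variance is the left-hand side of (a). For (b), apply (a) to the uniform distribution on $\{p+w,p-w\}$ with $w\in B(p)$. For (c), apply it to the uniform distribution on $\{q,2p-q\}\subseteq P$.
\end{proof}

We need the monotone form of the quasi-polynomial diameter bound. Since $P$ has dimension at most $n$ and at most $n$ facets, the following weak version applies with $H=n^{2\log_2n+3}$.

\begin{proposition}[Kalai \cite{k-92}; see also {\cite[Theorem 3.10]{z-95}}]\label{prop:kalai}
For every generic linear function, every vertex of $P$ is joined to the minimizing vertex by a decreasing edge walk with at most $H$ edges.
\end{proposition}

\section{Edge walks between random vertices}

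In this section we attach to every interior point $p$ a random vertex $X(p)$ with mean $p$. We then prove three estimates that turn a sequence of interior points into a short edge walk.

Let $\xi$ be a standard Gaussian vector in $W$, with density $\varphi$. For almost all $c\in W$, a unique vertex $X_c$ maximizes $\ip{c}{x-v}$ over $x\in P$. The function
$$h(\theta)=\E\max_{x\in P}\ip{\xi+\theta}{x-v},\qquad\theta\in W,$$
is smooth and convex, with
\begin{equation}\label{eq:grad}
\nabla h(\theta)=\E X_{\xi+\theta}-v=\int_W(X_c-v)\,\varphi(c-\theta)\,dc.
\end{equation}
We identify an edge $e$ of $P$ with the difference of its endpoints, in either order. Let $K_e\subseteq e^\perp$ be its normal cone, and put $\gamma_e(\theta)=\int_{K_e}\varphi(c-\theta)\,dc$, where the integral is taken in the hyperplane $e^\perp$. The functions $\gamma_e$ are positive and continuous.

Let $\theta,\zeta\in W$. Almost surely, the optimal vertices for the objectives $\xi+\theta+t\zeta$, $0\leq t\leq1$, form an edge walk. This walk uses $e$ exactly when the segment of objectives crosses $K_e$, which has probability
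$$\frac{|\ip{\zeta}{e}|}{\|e\|}\int_0^1\gamma_e(\theta+t\zeta)\,dt.$$
Summing the lengths of the edges gives
\begin{equation}\label{eq:shadow}
\E\dist(X_{\xi+\theta},X_{\xi+\theta+\zeta})\leq\int_0^1\sum_e\gamma_e(\theta+t\zeta)\,|\ip{\zeta}{e}|\,dt.
\end{equation}
Each edge $e$ of the walk raises $\ip{\zeta}{x-v}$ by $|\ip{\zeta}{e}|$. We sum these increments, use \eqref{eq:grad}, and let the segment shrink. This gives
\begin{equation}\label{eq:hess}
\ip{\zeta}{\nabla^2h(\theta)\zeta}=\sum_e\gamma_e(\theta)\frac{\ip{\zeta}{e}^2}{\|e\|}.
\end{equation}
The trace of the Hessian can be computed from \eqref{eq:hess}, and also by differentiating the integral in \eqref{eq:grad}. Hence
\begin{equation}\label{eq:trace}
\sum_e\gamma_e(\theta)\|e\|=\E\ip{\xi}{X_{\xi+\theta}-v}.
\end{equation}

The edges span $W$, so $\nabla^2h$ is positive definite. Moreover $h(\theta)\geq\max_{x\in P}\ip{\theta}{x-v}$. Therefore, for an interior point $p$, the minimum
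$$\omega(p)=\min_{\theta\in W}\big(h(\theta)-\ip{\theta}{p-v}\big)$$
is nonnegative and is attained at a unique point $\theta(p)$, characterized by $\nabla h(\theta(p))=p-v$. By the inverse function theorem $\theta(p)$ is smooth in $p$. The function $\omega$ is smooth and concave, and $\nabla\omega(p)=-\theta(p)$. We define
$$X(p)=X_{\xi+\theta(p)},\qquad D(p,q)=\E\dist(X(p),X(q)).$$
Then $\E X(p)=p$, the deterministic function $D$ satisfies the triangle inequality, and
\begin{equation}\label{eq:omega}
\omega(p)=\E\ip{\xi}{X(p)-p}=\sum_e\gamma_e(\theta(p))\|e\|.
\end{equation}
In particular $\omega(p)\leq\sqrt n$.

\begin{lemma}\label{lem:segment}
Let $0<\eta\leq1$, and let $p,q$ be interior points with $p\geq\eta q$ and $q\geq\eta p$. Then
$$D(p,q)\leq3\,\omega\Big(\frac{p+q}2\Big)\sqrt{\ln(2/\eta)}.$$
\end{lemma}

\begin{proof}
The point $p_t=p+t(q-p)$ is interior for $-\eta\leq t\leq1+\eta$. Put $\theta_t=\theta(p_t)$ and $\psi(t)=\omega(p_t)$. We have $\nabla^2h(\theta_t)\theta_t'=q-p$ and $\psi'(t)=-\ip{\theta_t}{q-p}$, so $-\psi''(t)=\ip{\theta_t'}{\nabla^2h(\theta_t)\theta_t'}$. We apply \eqref{eq:shadow} to finer and finer subdivisions of the curve $\theta_t$. The Cauchy--Schwarz inequality, with \eqref{eq:hess} and \eqref{eq:omega}, then gives
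$$D(p,q)\leq\int_0^1\sum_e\gamma_e(\theta_t)\,|\ip{\theta_t'}{e}|\,dt\leq\int_0^1\sqrt{-\psi(t)\psi''(t)}\,dt.$$
As $\psi$ is concave and nonnegative, $\psi(t)\leq2\psi(1/2)$. Let $\chi(t)=\min\{t+\eta,1+\eta-t\}$. Integration by parts shows
$$\int_{-\eta}^{1+\eta}-\psi''\chi\,dt=2\psi(1/2)-\psi(-\eta)-\psi(1+\eta)\leq2\psi(1/2).$$
Also $\int_0^1dt/\chi=2\ln(1+1/(2\eta))\leq2\ln(2/\eta)$. By Cauchy--Schwarz once more, $D(p,q)^2\leq8\,\psi(1/2)^2\ln(2/\eta)$.
\end{proof}

The next lemma says that $\omega$ is small where the box is nearly low-dimensional or the variance is small.

\begin{lemma}\label{lem:width}
Let $p$ be a random interior point with mean $y$. For every $k\geq0$,
$$\E\,\omega(p)^2\leq2k\var(y)+4n^2\delta_k(y).$$
\end{lemma}

\begin{proof}
Take $p$ independent of $\xi$. Let $E$ be a subspace that attains $\delta_k(y)$, and let $\Pi$ be the orthogonal projection onto $E^\perp$. Splitting $\xi$ into its components in $E$ and $E^\perp$, we get from \eqref{eq:omega} that
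$$\omega(p)\leq\sqrt{k\var(p)}+\sqrt{n\,\E_\xi\|\Pi(X(p)-p)\|^2}.$$
By Lemma \ref{lem:var}(a), $\E\var(p)\leq\var(y)$. The random vertex $Z=X(p)$ has conditional mean $p$ and overall mean $y$, and $\|Z-y\|\leq1$. So
$$\E\|\Pi(Z-p)\|^2\leq\E\|\Pi(Z-y)\|^2\leq\E\|\Pi(Z-y)\|\leq\delta_k(y)\sum_{i=1}^n\frac{\E|Z_i-y_i|}{y_i}.$$
The last sum is at most $2n$, because $Z\geq0$. Now square the first inequality and take expectations.
\end{proof}

When the whole box is tiny, we need no lower bound on $q$ at all.

\begin{lemma}\label{lem:tiny}
If $p,q$ are interior points with $q\leq2p$, then $D(p,q)\leq16nH\delta_0(p)$.
\end{lemma}

\begin{proof}
Let $\ell(x)=\sum_ix_i/p_i$ and $L=\ell(X(p))+\ell(X(q))$, so that $\E L\leq3n$. Apply Proposition \ref{prop:kalai} to a small generic perturbation of $\ell$. It joins $X(p)$ and $X(q)$ by a walk with at most $2H$ edges on which $\ell\leq L$. Every vertex $x$ of this walk has $x-p\in(L+1)B(p)$. So the length of the walk is at most $4H(L+1)\delta_0(p)$.
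\end{proof}

\section{The boxes along a segment}

We approach $v$ from the midpoint $z(1)$ of $u$ and $v$, along the interior points
$$z(s)=(1-2^{-s})v+2^{-s}u,\qquad s\geq1.$$
There is no bound in terms of $n$ on the range of $s$ that matters. In this section we show that nevertheless only $3n$ essential changes occur.

Define the \emph{settling time} of the coordinate $i$ as $t_i=\log_2(|u_i-v_i|/v_i)\in[-\infty,\infty]$. For all $s\geq1$,
\begin{equation}\label{eq:z}
z(s)\geq\frac v2,\qquad z(s)\geq2^{-s}u,\qquad
z_i(s)\leq\begin{cases}2v_i&\text{if }t_i\leq s,\\ 2^{1-s}u_i&\text{if }t_i>s.\end{cases}
\end{equation}
In particular $v_i>0$ in the first case and $u_i>0$ in the second. So we can define a quadratic form on $W$ by
$$Q_s(w)=4^s\sum_{i:\,t_i>s}(w_i/u_i)^2-\sum_{i:\,t_i\leq s}(w_i/v_i)^2.$$
Let $\nu(s)$ be its positive index, the largest dimension of a subspace on which it is positive definite, and put
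$$N(s)=\nu(s)+2\,|\{i:t_i\leq s\}|.$$
The function $N$ takes values in $\{0,\dots,3n\}$, and it is nondecreasing. Indeed, let $s\leq s'$ and suppose that $j$ settling times lie in $(s,s']$. On the subspace where these $j$ coordinates vanish we have $Q_{s'}\geq Q_s$, and hence $\nu(s')\geq\nu(s)-j$.

The following lemma applies to translates of the segment. If the box is small at the end of an interval, then at earlier times it is small in all but a few directions.

\begin{lemma}\label{lem:transfer}
Let $R\geq1$, $2^g\geq8\sqrt nR^2$ and $1+g\leq a\leq s\leq b$. Let $c\in W$ be such that $p=z(s)+c$ and $q=z(b)+c$ are interior points with $p\leq Rz(s)$ and $q\geq z(b)/R$. Then, for $k=N(b+g)-N(a-g)$,
$$\delta_k(p)\leq\sqrt n\,\big(2\delta_0(q)+1/R\big).$$
\end{lemma}

\begin{proof}
Call a coordinate $i$ \emph{early} if $t_i\leq a-g$ and \emph{late} if $t_i>b+g$. Let $j$ be the number of remaining coordinates, and let $W'\subseteq W$ be the subspace on which they vanish. On $W'$ define seminorms by
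$$\alpha(w)^2=\sum_{i\text{ late}}(w_i/u_i)^2,\qquad\tau(w)^2=\sum_{i\text{ early}}(w_i/v_i)^2.$$
For $a-g\leq t\leq b+g$, the restriction of $Q_t$ to $W'$ is $4^t\alpha^2-\tau^2$. Its positive index $\nu'(t)$ lies between $\nu(t)-j$ and $\nu(t)$.

Since $\alpha^2+\tau^2$ is positive definite, $W'$ has a basis that is orthogonal for both $\alpha^2$ and $\tau^2$. Let $F$ be spanned by the basis vectors with $2^{b+g}\alpha\leq\tau$, and $G$ by those with $2^{a-g}\alpha>\tau$. The codimension of $U=F\oplus G$ in $W$ is at most
$$j+\nu'(b+g)-\nu'(a-g)\leq2j+\nu(b+g)-\nu(a-g)=k.$$
We claim that
\begin{equation}\label{eq:U}
\|w\|\leq2\delta_0(q)+1/R\qquad\text{for all }w\in U\cap B(p).
\end{equation}
By \eqref{eq:z} and $p\leq Rz(s)$, such a $w$ has $\alpha(w)\leq2^{1-a}\sqrt nR$ and $\tau(w)\leq2\sqrt nR$. Write $w=w^F+w^G$ with $w^F\in F$ and $w^G\in G$. By orthogonality, both summands obey the same two bounds. With $\lambda=2^{1-g}\sqrt nR\leq1/(4R)$ we obtain
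$$\tau(w^G)\leq2^{a-g}\alpha(w^G)\leq\lambda,\qquad\alpha(w^F)\leq2^{-b-g}\tau(w^F)\leq2^{-b}\lambda.$$
The first chain and \eqref{eq:z} give $w^G\in2\lambda B(z(a-g))$, so $\|w^G\|\leq1/R$. For late $i$, the second chain gives $|w^F_i|\leq\lambda z_i(b)\leq q_i$. For early $i$ we have $|p_i-q_i|\leq2^{-a}|u_i-v_i|\leq2^{-g}v_i\leq\lambda v_i$ and $v_i\leq2Rq_i$, so
$$|w^F_i|\leq p_i+|w^G_i|\leq q_i+2\lambda v_i\leq2q_i.$$
Thus $w^F\in2B(q)$, and \eqref{eq:U} follows.

Finally, let $E$ be the orthogonal complement of $U$ in $W$ with respect to the form $\sum_i(w_i/p_i)^2$. Then $\dim E\leq k$. This form is at most $n$ on $B(p)$, so the $U$-component of any vector of $B(p)$ lies in $\sqrt n\,B(p)$. By \eqref{eq:U}, its norm is at most $\sqrt n(2\delta_0(q)+1/R)$.
\end{proof}

\section{The metric diameter for general polytopes}

We first describe the idea. To get across an interval of the segment, we translate that part of the segment so that its end almost reaches a random vertex. The box at the end is then small, and by Lemma \ref{lem:transfer} only a few dimensions matter on the whole interval. The translation also uses up the variance that would have remained at the end. We split the interval in two and repeat. On each level the dimensions add up to $O(n)$ and the variances to $O(1)$, so by Lemma \ref{lem:width} the values of $\omega$ add up to $O(\sqrt n)$.

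\subsection{A hierarchy of random translates}

We fix the parameters
$$r=\lceil\log_2(18n+1)\rceil+1,\qquad\eps=(2n)^{-12},\qquad\eps_1=\eps/H^2,$$
$$R=(2/\eps)^r\,(2/\eps_1),\qquad g=\lceil\log_2(8\sqrt nR^2)\rceil.$$
Note that $r$ and $\log(1/\eps)$ are $O(\log n)$, while $\log(1/\eps_1)$, $\log R$ and $g$ are $O(\log^2n)$.

Let $S\geq3g$ be any multiple of $g$, and cut $[2g,S]$ into \emph{cells} of length $g$. For an interval $I=[a,b]$ made of cells, let $k(I)=N(b+g)-N(a-g)$. This is the sum of the increments of $N$ over $[a-g,a]$, $[a,b]$ and $[b,b+g]$. So any family of such intervals with disjoint interiors satisfies
\begin{equation}\label{eq:ksum}
\sum_Ik(I)\leq9n.
\end{equation}
A cell is \emph{busy} if $k>0$ for it, and a maximal run of other cells is a \emph{quiet interval}. A quiet interval has $k=0$. The busy cells and the quiet intervals divide $[2g,S]$ into at most $18n+1$ pieces. We make these pieces, in their order, the leaves of a binary tree with at most $r$ levels in which every inner node has two children. Each node is identified with the interval formed by the leaves below it.

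A \emph{track} on $I=[a,b]$ is a map $y(s)=z(s)+c$, $s\in I$, with $c\in W$ and $y(s)\geq z(s)/R$ on $I$. For $2g\leq s\leq s'$ and every $t\geq1$ we have
\begin{equation}\label{eq:drift}
z(s)-z(s')\geq-2^{-2g}v\geq-\frac{z(t)}{2R}.
\end{equation}
Hence every track satisfies
\begin{equation}\label{eq:mono}
y(s)\leq2y(a)\qquad\text{for all }s\in I.
\end{equation}
Let $\eps'\in\{\eps,\eps_1\}$. To \emph{refine} the track $y$ on $I$ with parameter $\eps'$, draw a random vertex $Y$ with mean $y(b)$ that attains $\var(y(b))$, and put
$$y'(s)=y(s)+(1-\eps')\big(Y-y(b)\big),\qquad s\in I.$$

\begin{lemma}\label{lem:refine}
Suppose that $(\eps'/2)\,y(s)\geq z(s)/R$ on $I$. Then $y'$ is a track, and for all $s\in I$,
\begin{enumerate}
\item[(a)] $\E y'(s)=y(s)$ and $y'(s)\geq(\eps'/2)\,y(s)$;
\item[(b)] $\E\var(y'(s))\leq\var(y(s))-\var(y(b))+2\eps'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mean is clear. By $Y\geq0$ and \eqref{eq:drift},
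$$y'(s)=\eps'y(s)+(1-\eps')Y+(1-\eps')\big(z(s)-z(b)\big)\geq\eps'y(s)-\frac{z(s)}{2R}\geq\frac{\eps'}2y(s).$$
Further, $\E\|y'(s)-y(s)\|^2=(1-\eps')^2\var(y(b))\geq\var(y(b))-2\eps'$. So (b) follows from Lemma \ref{lem:var}(a).
\end{proof}

We now give each node $I$ of the tree a random track $y_I$.
\begin{itemize}
\item For the root, refine $z$ on $[2g,S]$ with parameter $\eps$.
\item For any other node $I$, restrict the track of its parent to $I$ and refine it with parameter $\eps$.
\end{itemize}
For each quiet leaf $I$ we also refine $y_I$ once more on $I$, with parameter $\eps_1$, and call the result $y_I^*$. Every track arises from $z$ by at most $r$ refinements with parameter $\eps$ and at most one with parameter $\eps_1$. By the choice of $R$, the hypothesis of Lemma \ref{lem:refine} holds each time. All tracks have mean $z$.

Let $y$ be one of these tracks on $I=[a,b]$, and let $\eps'$ be the parameter of its last refinement. By Lemma \ref{lem:refine}(b) and Lemma \ref{lem:var}(b), $\E\,\delta_0(y(b))\leq\sqrt{2\eps'}$. For fixed $s\in I$, Markov's inequality shows that $y(s)\leq Rz(s)$ fails with probability at most $n/R$. So Lemma \ref{lem:transfer} gives
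\begin{equation}\label{eq:flat}
\E\,\delta_{k(I)}(y(s))\leq\sqrt n\Big(2\sqrt{2\eps'}+\frac1R\Big)+\frac nR\leq5n\sqrt{\eps'}.
\end{equation}

For a node $I=[a,b]$ we define
$$V_I=\E\var(y_I(a)),\qquad M_I=2\sqrt{k(I)V_I}+n^{-3/2}.$$

\begin{lemma}\label{lem:budget}
\begin{enumerate}
\item[(a)] Let $s\in I$, and let $p$ be a random interior point whose conditional mean given $y_I$ is $y_I(s)$. Then $\E\,\omega(p)^2\leq M_I^2$.
\item[(b)] If no node in a family is an ancestor of another, then $\sum_IM_I=O(\sqrt n)$, where the sum is over the family.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:mono} and Lemma \ref{lem:var}(c), $\E\var(y_I(s))\leq2V_I$. Apply Lemma \ref{lem:width} conditionally on $y_I$ and use \eqref{eq:flat}. This gives
$$\E\,\omega(p)^2\leq4k(I)V_I+20n^3\sqrt\eps\leq4k(I)V_I+n^{-3}\leq M_I^2.$$

(b) Let $I$ have the children $I'=[a,t]$ and $I''=[t,b]$. By Lemma \ref{lem:refine}(b),
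$$V_{I'}\leq V_I-\E\var(y_I(t))+2\eps,\qquad V_{I''}\leq\E\var(y_I(t))+2\eps.$$
So $V_{I'}+V_{I''}\leq V_I+4\eps$. There are at most $18n$ inner nodes, and hence the family has $\sum_IV_I\leq1+72n\eps\leq2$. Together with \eqref{eq:ksum} and Cauchy--Schwarz, we get $\sum_IM_I\leq2\sqrt{18n}+(18n+1)n^{-3/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:euclid}}

We begin with the cost of changing tracks. Let $y'$ be obtained by refining $y_I$, with parameter $\eps'$, on a subinterval that contains $s$. Lemma \ref{lem:segment} applies to $y_I(s)$ and $y'(s)$ with
$$\frac1\eta=\frac2{\eps'}+\sum_{i=1}^n\frac{y'(s)_i}{y_I(s)_i},\qquad\text{for which}\quad\E\,\frac2\eta=\frac4{\eps'}+2n.$$
The midpoint of these two points has conditional mean $y_I(s)$. By Lemma \ref{lem:budget}(a) and the inequalities of Cauchy--Schwarz and Jensen,
\begin{equation}\label{eq:bridge}
\E\,D(y_I(s),y'(s))\leq3M_I\sqrt{\ln(4/\eps'+2n)}.
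\end{equation}
The same bound, with $\sqrt n$ in place of $M_I$, holds between $z$ and the track of the root.

For a node $I=[a,b]$ let $\Lambda_I=\E\,D(y_I(a),y_I(b))$. We distinguish three cases.

\medskip
\textbf{Case 1: $I$ has children $I'$ and $I''$.} For each child we change from $y_I$ to the track of the child, cross its interval, and change back. By \eqref{eq:bridge},
$$\Lambda_I\leq\Lambda_{I'}+\Lambda_{I''}+O\big(M_I\sqrt{\log n}\big).$$

\textbf{Case 2: $I$ is a busy cell.} Here $b=a+g$. We have $y_I(b)\leq2y_I(a)$ by \eqref{eq:mono}, and
$$y_I(a)\leq y_I(b)+2^{-a}u\leq y_I(b)+2^gz(b)\leq(1+2^gR)\,y_I(b).$$
The midpoint of $y_I(a)$ and $y_I(b)$ is $y_I(s)$ for a fixed $s\in I$. So Lemmas \ref{lem:segment} and \ref{lem:budget}(a) give
$$\Lambda_I\leq3M_I\sqrt{\ln(2+2^{g+1}R)}=O(M_I\log n).$$

\textbf{Case 3: $I$ is a quiet interval.} We cross $I$ on the track $y_I^*$. By \eqref{eq:bridge}, the two changes of track cost $O(M_I\log n)$. By \eqref{eq:mono}, Lemma \ref{lem:tiny} applies to $y_I^*(a)$ and $y_I^*(b)$. Since $k(I)=0$, \eqref{eq:flat} gives
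$$\E\,D(y_I^*(a),y_I^*(b))\leq16nH\cdot5n\sqrt{\eps_1}=80n^2\sqrt\eps\leq M_I.$$
So again $\Lambda_I=O(M_I\log n)$, however long $I$ is.

\medskip
We apply Lemma \ref{lem:budget}(b) to each of the at most $r$ levels, and once to the family of all leaves. The root thus has
$$\Lambda_{[2g,S]}=O\big(r\sqrt n\sqrt{\log n}+\sqrt n\log n\big)=O(\sqrt n\log^{3/2}n).$$
Changing between $z$ and the track of the root at $2g$ and at $S$ costs $O(\sqrt{n\log n})$. Lemma \ref{lem:segment} with $\eta=2^{-2g}$ gives $D(z(1),z(2g))=O(\sqrt n\log n)$. Altogether,
$$D(z(1),z(S))=O(\sqrt n\log^{3/2}n),$$
with a constant that does not depend on $S$ or $P$.

Now let $S\to\infty$. The function $\sum_{i:\,v_i=0}x_i$ vanishes at $v$ and is positive at all other vertices, and its mean at $X(z(S))$ tends to $0$. So $X(z(S))=v$ with probability tending to $1$, and
$$\E\dist(X(z(1)),v)=O(\sqrt n\log^{3/2}n).$$
The random vertex $X(z(1))=X((u+v)/2)$ is unchanged when the roles of $u$ and $v$ are exchanged. So the same bound holds with $u$ in place of $v$, and the triangle inequality gives \eqref{eq:goal}. Since $n\leq2m$, Theorem \ref{thm:euclid} follows. \qed

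\subsection{Arbitrary norms and long pivots}\label{sec:norms}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Let $P'$ be the smallest face containing two given vertices $u\neq v$, and let $W$ be its direction space. In the coordinates of Section 2, a vector of $W$ is determined by its entries $w_i$ with $v_i=0$. These belong to facets that miss $u$, so $\dim W\leq m$. By John's theorem \cite{j-48}, $W$ has a Euclidean norm $\|\cdot\|_2$ with $\|w\|\leq\|w\|_2\leq\sqrt m\,\|w\|$. The number of facets of $P'$ exceeds its dimension by at most $m$, and its diameter in $\|\cdot\|_2$ is at most $\sqrt m\diam(P)$. Now apply Theorem \ref{thm:euclid} to $P'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pivots}]
The first statement is immediate from Theorem \ref{thm:norm}. For the second, delete the variables that vanish on the whole polytope. If $n'$ variables remain, then $f\leq n'$ and $d\geq n'-m$, so $f-d\leq m$. On the direction space of the polytope use the norm $\max_i|w_i|/\rho_i$, where $i$ runs over the non-constant variables and $\rho_i$ is the range of $y_i$. The polytope has geometric diameter $1$ in this norm, and each of the pivots to be counted has length more than $\delta$. So Theorem \ref{thm:norm} bounds their number.
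\end{proof}

We do not know whether the logarithmic factor in Theorem \ref{thm:euclid} is needed. The walks constructed here need not be monotone for a given objective function, and we leave open whether monotone walks obey a similar bound.

\end{document}
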